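\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\re}{Re}

\title[Small residues and effective Brauer--Siegel]
{Small residues of Dedekind zeta functions\\ and effective Brauer--Siegel}
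\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The effective Brauer--Siegel theorem of Banks bounds the residue
$\kappa_K$ of $\zeta_K(s)$ below by $c(k)/\log d_K$ for Galois
extensions $K$ of a fixed field $k$. We study the best possible bound
over all number fields. The recent zero-free half-planes give
$\kappa_K\gg1/\log\log d_K$ with an absolute constant, and this order
is optimal over every $k$. Under the extended Riemann hypothesis we
prove
\[
\kappa_K\ge\frac{\zeta([K:\Q])}{2e^\gamma(\log\log d_K-\frac12+o(1))}
\]
uniformly in the degree, which sharpens the known bounds even for
quadratic fields. Under the same hypothesis we show that
\[
\tfrac12\le\liminf_K\,e^\gamma\kappa_K\log\log d_K\le\tfrac e4=0.679\ldots,
\]
so the value $1$ suggested by fields of fixed degree is wrong. The
fields responsible are constructed unconditionally, from real
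quadratic orders with a small unit. We also construct,
unconditionally, infinitely many Galois fields with no prime ideal of
norm at most $(\log d_K)^{1+\delta}$, for an absolute $\delta>0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{Background}

Let $K\ne\Q$ be a number field of degree $n_K$ and absolute
discriminant $d_K$. In the usual notation, the class number formula is
\[
h_KR_K=\frac{w_K\,d_K^{1/2}}{2^{r_1}(2\pi)^{r_2}}\,\kappa_K,
\qquad \kappa_K=\lim_{s\to1}(s-1)\zeta_K(s),
\]
so the Brauer--Siegel theorem is a statement about $\kappa_K$.
Banks~\cite[Theorem~1.3]{Ba} made it effective for the Galois
extensions of a fixed field $k$. He showed that
$\kappa_K\ge c(k)/\log d_K$, and hence that
\begin{equation}\label{eq:banks}
h_KR_K\ge c(k)\,d_K^{1/2}\big/\big((2\pi)^{n_K}\log d_K\big).
\end{equation}

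Much more is now asserted about the zeros. Following OpenAI, Cureton
and Thorner~\cite{CT} obtained the zero-free half-plane
$\re s>31/32$ for every Dedekind zeta function, and Liu~\cite{Li1}
obtained $\re s>0.8749$. A proof of the extended Riemann hypothesis
(ERH), that the nontrivial zeros of every $\zeta_K(s)$ have real part
$\frac12$, is proposed in~\cite{Li2}. We have not checked these
preprints, so any information about zeros appears below as an explicit
hypothesis.

With exceptional zeros removed, the question is how small $\kappa_K$
can be. Under ERH, work of Littlewood~\cite{Lit}, Bessassi~\cite{Be},
and Cho and Kim~\cite{CK} led to the bound of Garcia, Greni\'e, Lee
and Molteni~\cite[Theorem~1]{GGLM},
\begin{equation}\label{eq:gglm}
\kappa_K\ge\frac{\zeta(n_K)}{2e^\gamma\log\log d_K}
\exp\Big(\frac{-3}{\log\log d_K}\Big)
=\frac{\zeta(n_K)}{2e^\gamma(\log\log d_K+3+o(1))}.
\end{equation}
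For quadratic fields, Lamzouri, Li and Soundararajan~\cite{LLS} have
$\frac12-\log2=-0.193\ldots$ in place of $3$. The best constant in
the lower bound is
\[
\fc:=\liminf_{d_K\to\infty}e^\gamma\kappa_K\log\log d_K,
\]
and \eqref{eq:gglm} gives $\fc\ge\frac12$.

In the other direction, there are fields with
$e^\gamma\kappa_K\log\log d_K\le\zeta(n_K)+o(1)$ in degree
two~\cite{Ch} and in degrees three, four and, conditionally,
five~\cite{CK}. They are found by prescribing the splitting of the
primes up to about $\log d_K$. For quadratic fields these examples are
conjectured to be extremal~\cite{GS}, because the primes beyond
$(\log d_K)^{1+\eps}$ should be equidistributed. If that held for all
number fields, we would have $\fc=1$. We know of no earlier example
that goes below this value.

\subsection{Results}

We improve both sides of this picture, beginning with the bounds that
hold for every field.

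\begin{theorem}\label{thm:bs}
There is an effectively computable absolute constant $C$ with the
following property. Let $\frac12\le\Theta\le\frac78$, and let
$K\ne\Q$ be a number field of degree $n$ such that $\zeta_K(s)\ne0$
for $\re s>\Theta$.
\begin{enumerate}
\item[(i)] We have
\[
\frac{(1-\Theta)\,\zeta(n)}{e^\gamma(\log\log d_K+C)}\le\kappa_K\le
\Big(\frac{e^\gamma}{1-\Theta}\big(\log\log d_K^{1/n}+C\big)\Big)^{n-1}.
\]
\item[(ii)] If $\Theta=\frac12$, then
\[
\kappa_K\ge\frac{\zeta(n)}
{2e^\gamma\big(\log\log d_K-\frac12+C/\log\log d_K\big)}.
\]
\end{enumerate}
\end{theorem}

By~\cite{Li1} one may always take $\Theta=\frac78$. Then (i) replaces
\eqref{eq:banks} by
\[
h_KR_K\gg\frac{w_K\,d_K^{1/2}}{2^{r_1}(2\pi)^{r_2}\log\log d_K}
\]
for all number fields, with an absolute effective constant. This order
is attained by Galois extensions of any given $k$
(Corollary~\ref{cor:order}). Part (i) is Littlewood's method carried
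out uniformly in the degree, and it involves no new idea; the role of
the root discriminant in the upper bound is familiar from~\cite{TV}.
Part (ii) improves both \eqref{eq:gglm} and the bound of~\cite{LLS}
for large $d_K$.

Our main result concerns the truncated Euler product
\[
\Pi_K(y):=\prod_{\Nm\fP\le y}\big(1-\Nm\fP^{-1}\big)^{-1}.
\]
Equidistribution beyond $(\log d_K)^{1+\eps}$ would force
$\Pi_K(\log^2d_K)\ge2-o(1)$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are infinitely many Galois extensions $K/\Q$
with
\[
\Pi_K\big(\log^2d_K\big)\le\frac e2+\eps.
\]
\end{theorem}

\begin{corollary}\label{cor:const}
Under ERH, $\frac12\le\fc\le\frac e4$. The same inequalities hold
if $K$ is restricted to the Galois extensions of $\Q$.
\end{corollary}

We do not determine $\fc$. By Proposition~\ref{prop:formula}, a natural
route to $\fc=\frac12$ would be to find fields with almost no prime
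ideals of norm up to $\log^2d_K$. The fields of
Theorem~\ref{thm:main} have fewer than expected in this range, but
only by a constant factor. Our last result shows that prime ideals can
be entirely absent beyond the exponent one.

\begin{theorem}\label{thm:gap}
There are an absolute constant $\delta>0$ and infinitely many Galois
extensions $K/\Q$ having no prime ideal of norm at most
$(\log d_K)^{1+\delta}$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:gap} are unconditional. The
closest earlier result is due to Fiori~\cite{Fi}: the least prime that
splits completely in the Hilbert class field $K$ of an imaginary
quadratic field can be as large as $(\log d_K)^{2+o(1)}$. See also
Sardari~\cite{Sa}. These fields have very many small prime ideals of
degree two, so they give neither theorem (Remark~\ref{rem:imag}).

\subsection{Outline of the proof}

There are four ingredients.

\medskip\noindent\textbf{The explicit formula.}
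We express $\log\kappa_K$ through the prime ideals of norm at most $y$
and a sum over zeros. The kernel is chosen so that under ERH the zeros
enter through $\sum|\rho|^{-4}$, where~\cite{LLS} has
$\sum|\rho|^{-2}$. This accounts for the constant $-\frac12$.

\medskip\noindent\textbf{Removing primes.}
The prime ideals above a set $\cB$ of rational primes can be given
large norm by passing to an extension. This multiplies $\log d_K$ by
about $|\cB|$. If the extension is chosen at random, the other primes
gain nothing on average.

\medskip\noindent\textbf{A short principal cycle.}
The order of discriminant $a^2+4$ has class number $a^{1+o(1)}$, as
in~\cite{MW}. A prime that splits in its ring class field has the form
$x^2+axy-y^2\asymp axy$. For $1<v<2$, the pairs with $xy\le a^{v-1}$
supply only the fraction $v-1$ of the expected number of split primes
up to $a^v$. We prove the required upper bound on average over $a$.
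The constant $e/2$ is the exponential of
\[
\int_1^2(v-1)\,\frac{dv}v=1-\log2.
\]
A Kummer extension of bounded degree disposes of the inert primes.

\medskip\noindent\textbf{Quaternion extensions.}
Over a CM field the small split primes disappear altogether, but the
inert primes cannot all be removed cheaply. Over a base of large degree
we remove enough of them, using many quaternion extensions of the genus
field.

\medskip
The sections are as follows.
\begin{center}
\begin{tabular}{@{}ll@{}}
\S\ref{sec:residue}& Theorem~\ref{thm:bs} and Corollary~\ref{cor:const}\\
\S\ref{sec:remove}& removing primes, and the optimal order\\
\S\ref{sec:real}& Theorem~\ref{thm:main}\\
\S\ref{sec:gap}& Theorem~\ref{thm:gap}\\
\S\ref{sec:remarks}& remarks
\end{tabular}
\end{center}

\subsection{Conventions}

Rational primes are written $p$, and $\Nm$ is the absolute norm. We
write $\gamma$ for Euler's constant and $\varphi$ for Euler's function.
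The number of prime ideals of $K$ of norm $p$ is $a_K(p)$, and
$\ram(K):=\sum_{p\mid d_K}\log p$. For $K/\Q$ Galois we
use~\cite[Proposition~6]{Se}
\begin{equation}\label{eq:serre}
\log d_K\le n_K\big(\ram(K)+\log n_K\big).
\end{equation}
Implied constants are absolute unless stated otherwise.

\section{The residue}\label{sec:residue}

Let $K$, $n$, $\Theta$ be as in Theorem~\ref{thm:bs}, and put
$\cL:=\log d_K$. Minkowski's bound gives $n\ll\cL$. By the functional
equation, the nontrivial zeros $\rho$ satisfy
$\frac18\le\re\rho\le\frac78$. There are $O(\cL\log(2+|t|))$ of them
with $|\mathrm{Im}\,\rho-t|\le1$; see~\cite[\S5]{LO}. Together with the
Hadamard product, this gives
\begin{equation}\label{eq:zeros}
\Omega:=\sum_\rho\frac1{|\rho|^3|1-\rho|}\ll\cL,\qquad
\frac{\zeta_K'}{\zeta_K}\Big(\frac1{16}+it\Big)\ll\cL\log(2+|t|).
\end{equation}
All constants in this section are effective.

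Put $\Psi(u):=1-e^{-u}(1+u+u^2/2)$ for $u\ge0$ and $\Psi(u):=0$ for
$u<0$. This function increases from $0$ to $1$. Define
\[
\Sigma(y):=\sum_\fa\Lambda(\fa)\int_1^\infty
\Psi\Big(\sigma\log\frac y{\Nm\fa}\Big)\Nm\fa^{-\sigma}\,d\sigma.
\]

\begin{proposition}\label{prop:formula}
Let $y\ge9$ and $\ell:=\log y$. Then
\begin{equation}\label{eq:formula}
\Big|\log\kappa_K-\Sigma(y)+\gamma+\log\ell-\frac3\ell\Big|
\le\frac{\Omega\,y^{\Theta-1}}\ell
+O\Big(\frac{1+\cL y^{\Theta-1}}{\ell^2}\Big),
\end{equation}
and
\begin{equation}\label{eq:sigma}
\log\zeta(n)-O(y^{-1/3})\le\Sigma(y)\le\log\Pi_K(y).
\end{equation}
\end{proposition}

\begin{proof}
For $\sigma>1$, a residue calculation shows that
\[
\Psi(\sigma u)=\frac1{2\pi i}\int_{(\sigma+1)}
\frac{\sigma^3e^{u(s-\sigma)}}{(s-\sigma)s^3}\,ds.
\]
Sum this against $\Lambda(\fa)\Nm\fa^{-\sigma}$ with
$u=\log(y/\Nm\fa)$, and move the contour to $\re s=\frac1{16}$. By
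\eqref{eq:zeros},
\[
-\frac{\zeta_K'}{\zeta_K}(\sigma)
=\sum_\fa\frac{\Lambda(\fa)}{\Nm\fa^\sigma}
\Psi\Big(\sigma\log\frac y{\Nm\fa}\Big)
+\frac{\sigma^3y^{1-\sigma}}{\sigma-1}
+\sum_\rho\frac{\sigma^3y^{\rho-\sigma}}{(\rho-\sigma)\rho^3}
+O\big(\sigma^3\cL y^{1/16-\sigma}\big).
\]
Integrate over $\sigma>1+\eta$ and let $\eta\to0$. The left side gives
$\log\kappa_K-\log\eta+o(1)$. The second term on the right gives
\[
\int_\eta^\infty(1+t)^3e^{-\ell t}\,\frac{dt}t
=-\gamma-\log(\eta\ell)+\frac3\ell+\frac3{\ell^2}+\frac2{\ell^3}+o(1).
\]
Since $|\rho-\sigma|\ge|\rho-1|$, the zeros contribute at most
$\Omega y^{\Theta-1}(\ell^{-1}+O(\ell^{-2}))$ in absolute value. This
proves \eqref{eq:formula}.

The upper bound in \eqref{eq:sigma} follows from $\Psi\le1$. For the
lower bound, replace $\Psi(\sigma u)$ by $\Psi(u)$ and keep one prime
ideal above each $p$, together with its powers. Its norm is at most
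$p^n$, and $\Psi(\log(y/x))/x$ is nonincreasing in $x$. Hence
\[
\Sigma(y)\ge\sum_p\sum_{j\ge1}\frac{\Psi(\log(y/p^{nj}))}{jp^{nj}}.
\]
Finally $1-\Psi(u)\ll e^{-u/3}$ for all real $u$, and
$\sum_m m^{-2n/3}\ll1$ because $n\ge2$.
\end{proof}

\begin{lemma}\label{lem:fourth}
If $\Theta=\frac12$, then $\Omega\le2\cL+O(\cL^{2/3})$.
\end{lemma}

\begin{proof}
Write $\rho=\frac12+it_\rho$, so that
$\Omega=\sum(\frac14+t_\rho^2)^{-2}$. For real $s>1$ and
$b:=s-\frac12$, the Hadamard product gives
\[
f(s):=\sum_\rho\frac b{b^2+t_\rho^2}
=\frac\cL2+\frac1s+\frac1{s-1}+\frac{\zeta_K'}{\zeta_K}(s)
+r_1\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(s)
+r_2\frac{\Gamma_{\mathbb C}'}{\Gamma_{\mathbb C}}(s),
\]
where $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and
$\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. On $(1,2]$ each of the
last three terms is nonpositive and nondecreasing. Differentiating
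$f(s)/b$ at $s=1+\eta$, where $0<\eta\le1$, we obtain
\[
\sum_\rho\frac1{(b^2+t_\rho^2)^2}
=\frac{f(s)}{2b^3}-\frac{f'(s)}{2b^2}\le2\cL+O(\eta^{-2}).
\]
The sum on the left is at least $(1+2\eta)^{-4}\Omega$. Take
$\eta=\cL^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bs}]
With $y=(3+\cL)^{1/(1-\Theta)}$, Proposition~\ref{prop:formula} gives
\[
\log\kappa_K\ge\log\zeta(n)-\gamma-\log\ell-O(1/\ell),
\]
which is the lower bound in (i). For the upper bound take
$y=(3+\cL/n)^{1/(1-\Theta)}$. By Mertens' theorem,
$\log\Pi_K(y)\le n(\gamma+\log\ell+O(1/\ell))$. Therefore
\[
\log\kappa_K\le(n-1)\big(\gamma+\log\ell+O(1/\ell)\big),
\]
as required.

For (ii) we may assume $\cL\ge3$, since (i) covers the other fields
once $C$ is enlarged. Take $y=\cL^2$. By Lemma~\ref{lem:fourth}, the
right side of \eqref{eq:formula} is at most $2/\ell+O(\ell^{-2})$. So
\[
\log\kappa_K\ge\log\zeta(n)-\gamma-\log\ell+\ell^{-1}-O(\ell^{-2}).
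\]
Thus $\zeta(n)/\kappa_K\le e^\gamma(\ell-1+O(1/\ell))$, and
$\ell=2\log\log d_K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
The lower bound follows from Theorem~\ref{thm:bs}.
Proposition~\ref{prop:formula} with $y=\cL^2$ gives
\[
e^\gamma\kappa_K\log\log d_K\le\big(\tfrac12+o(1)\big)\Pi_K(\log^2d_K),
\]
so the upper bound follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Removing primes}\label{sec:remove}

In the next lemma $o(1)$ refers to $Z\to\infty$ and is uniform in the
other data.

\begin{lemma}\label{lem:remove}
Let $K_0/\Q$ be Galois. Let $\cB$ be a set of primes $p\le Z$ that
contains every $p\le\log Z$. There is a Galois extension $K/\Q$
containing $K_0$ such that
\begin{enumerate}
\item[(a)] $[K:K_0]\le Z^{o(1)}$ and
$\ram(K)\le\ram(K_0)+|\cB|Z^{o(1)}$;
\item[(b)] every prime of $K$ above a prime of $\cB$ has norm greater
than $Z$;
\item[(c)] $\displaystyle\sum_{p\le Z}\frac{a_K(p)}p
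\le(1+o(1))\sum_{p\le Z,\ p\notin\cB}\frac{a_{K_0}(p)}p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be least with $\mathrm{lcm}(1,\dots,s)>\log Z/\log2$, and put
$r:=1+\dots+s$. Then $r\ll(\log\log Z)^2$. Let $B$ be the product of
the primes in $\cB$. By the Chinese remainder theorem there is a monic
$P_0\in\Z[X]$ of degree $r$, with coefficients in $[0,B]$, whose
reduction modulo each $p\in\cB$ is a product of irreducible polynomials
of degrees $1,\dots,s$. Put
\[
P:=P_0+B(u_0+u_1X+\dots+u_{r-1}X^{r-1}),
\]
with the $u_j$ independent and uniform in $\{1,\dots,\lceil Z^2\rceil\}$.
Let $K$ be the splitting field of $P$ over $K_0$.

The polynomial $P$ is separable, since it is so modulo $2$, and
$\log|\mathrm{disc}\,P|\ll r^2\log(BZ)$. Also
$[K:K_0]\le r!=Z^{o(1)}$. This gives (a). Every residue field of $K$
contains all the roots of the reduction of $P$. Above $\cB$ its degree
is therefore divisible by $\mathrm{lcm}(1,\dots,s)$, which gives (b).

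For the same reason $a_K(p)=0$ unless $P$ is a product of linear
factors modulo $p$. In any case $a_K(p)\le r!\,a_{K_0}(p)$. For
$p\le Z$ outside $\cB$, the probability of such a factorization is at
most
\[
\binom{p+r-1}r\Big(\frac1p+\frac1{Z^2}\Big)^r
\le\frac1{r!}\Big(1+\frac r{\log Z}\Big)^r\Big(1+\frac1Z\Big)^r
=\frac{1+o(1)}{r!}.
\]
So (c) holds on average, and hence for some $P$.
\end{proof}

\begin{corollary}\label{cor:order}
Suppose that no Dedekind zeta function vanishes in $\re s>\frac78$.
Then every number field $k$ has a sequence of Galois extensions $K$
with $d_K\to\infty$ and $e^\gamma\kappa_K\log\log d_K\le1+o(1)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:remove} to the normal closure $K_0$ of $k$, with
$\cB=\{p\le Y\}$ and $Z=Y^9$, and let $Y\to\infty$. Then
$n_K\le Y^{o(1)}$, and $\log d_K\le Y^{1+o(1)}$ by \eqref{eq:serre}.
By (b), (c) and the prime ideal theorem for $K_0$,
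\[
\log\Pi_K(Z)\le\log9+o(1)+O(n_K/Y).
\]
Proposition~\ref{prop:formula} with $y=Z$ now gives
$e^\gamma\kappa_K\le(1+o(1))/\log Y$. Finally $d_K\to\infty$, by (b)
at the prime $2$.
\end{proof}

\section{Real quadratic orders}\label{sec:real}

Fix $\eta\in(0,\frac1{10})$ and a power $M$ of $2$ with $M\ge3/\eta$.
Let $A\to\infty$; terms $o(1)$ may depend on $\eta$ and $M$. Put
\[
Z:=A^{2+5\eta},\qquad \cA:=\{a\in(A,2A]:a\equiv1\bmod M\}.
\]

\subsection{The ring class field}

For $a\in\cA$ put $D:=a^2+4$, $\omega:=(a+\sqrt D)/2$ and
$F:=\Q(\sqrt D)$. The order $\cO:=\Z[\omega]$ has discriminant $D$. Its
fundamental unit is $\omega$, of norm $-1$. Let
$h:=|\mathrm{Pic}\,\cO|$, and let $\chi_D$ be the Kronecker symbol.
Dirichlet's class number formula gives
\begin{equation}\label{eq:cnf}
2h=\frac{\sqrt D\,L(1,\chi_D)}{\log\omega}
=(1+o(1))\frac{a\,L(1,\chi_D)}{\log A}\le A^{1+o(1)}.
\end{equation}
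The ring class field $H$ of $\cO$ is Galois over $\Q$, of degree $2h$,
and unramified outside $D$. The residue degree in $H/F$ of a prime
$\fp\nmid D$ is its order in $\mathrm{Pic}\,\cO$. The norm of
$x+y\omega$ is
\[
Q_a(x,y):=x^2+axy-y^2.
\]
Call an integer \emph{represented} if it equals $Q_a(x,y)$ for coprime
$x,y\ge1$ with $2y\le ax$. It is then at least $axy/2$.

\begin{lemma}\label{lem:rep}
Let $p\nmid D$ split in $F$. If a field containing $H$ has a prime
ideal of norm $p^f$, then $p^f$ is represented.
\end{lemma}

\begin{proof}
We have $\fp^f=\alpha\cO$ for a prime $\fp$ of $\cO$ above $p$.
Multiplying $\alpha$ by a unit, we can make it totally positive with
$\omega^{-2}\le\alpha/\bar\alpha\le\omega^2$. After conjugating if
necessary, $1\le\alpha/\bar\alpha\le\omega^2$. Write
$\alpha=x+y\omega$. Since $\fp\ne\bar\fp$, we have $\gcd(x,y)=1$ and
$y\ne0$. The inequality $\alpha\ge\bar\alpha$ gives $y\ge1$. The
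inequality $\alpha\le\omega^2\bar\alpha=\omega^2x-\omega y$ gives
$2y\le ax$, because $\omega^2-1=a\omega$.
\end{proof}

\subsection{The split primes}

Let $S(a)$ be the sum of $1/p$ over the represented primes $p\le Z$
with $p\equiv1\bmod M$. Put
$\mathfrak S:=\frac32\prod_{p>2}(1+p^{-2})$.

\begin{proposition}\label{prop:average}
We have
\[
\frac1{|\cA|}\sum_{a\in\cA}\frac{\varphi(M)\,a\,S(a)}{\log A}
\le\mathfrak S\big(1-\log2+O(\eta)\big)+o(1).
\]
\end{proposition}

\begin{proof}
Only pairs $(x,y)$ with $xy\le2Z/A\le A^{1+6\eta}$ and
\begin{equation}\label{eq:pair}
\gcd(x,y)=1,\qquad Q_1(x,y)\equiv1\bmod M
\end{equation}
contribute. Put $q:=Mxy$. Let $G(x,y):=\varphi(M)q/\varphi(q)$ if
\eqref{eq:pair} holds, and $G(x,y):=0$ otherwise. For a pair satisfying
\eqref{eq:pair}, the values $Q_a(x,y)$ with $a\in\cA$ are $|\cA|$
consecutive terms of a reduced residue class modulo $q$. Let $N(x,y)$
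be the number of primes among them.

For $xy>A^{1-\eta}$ we use $a/p\le2/(xy)$ and the Brun--Titchmarsh
inequality, which gives
\[
\frac{\varphi(M)N(x,y)}{|\cA|}\le(2+o(1))\frac{G(x,y)}{\log A}.
\]

For $xy\le A^{1-\eta}$ we have $Q_a(x,y)=(1+O(A^{-\eta}))axy$. Thus
$a/p=(1+o(1))/(xy)$, and
\[
\frac{\varphi(M)N(x,y)}{|\cA|}
=(1+o(1))\frac{G(x,y)}{\log(Axy)}
+O_M\Big(\frac{\Delta(3Axy,q)}A\Big).
\]
Here $\Delta(X,q)$ is the maximum of
$|\pi(t;q,b)-\mathrm{li}(t)/\varphi(q)|$ over $2\le t\le X$ and
$(b,q)=1$. For $U\le A^{1-\eta}$ we have $U\le(AU)^{1/2}A^{-\eta/2}$.
So the Bombieri--Vinogradov theorem~\cite[Theorem~17.1]{IK}, with
Cauchy's inequality to insert the divisor function $\tau$, gives
\[
\sum_{U\le m<2U}\tau(m)\Delta(6AU,Mm)\ll_{\eta,M}AU(\log A)^{-2}.
\]
Summing over dyadic $U$, we see that the terms $\Delta$ contribute
$o(1)$ to the average.

Consequently the average is at most
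\begin{equation}\label{eq:GW}
\frac{1+o(1)}{\log^2A}\sum_{x,y\ge1}\frac{G(x,y)}{xy}\,
W\Big(\frac{\log xy}{\log A}\Big)+o(1),
\end{equation}
where $W(u)$ equals $1/(1+u)$ on $[0,1-\eta]$, equals $4$ on
$(1-\eta,1+6\eta]$, and vanishes elsewhere. Note that
\[
I:=\int_0^\infty uW(u)\,du=1-\log2+O(\eta).
\]

We have $G=\prod_pG_p$ with the following local factors. The factor
$G_2$ is $2\varphi(M)$ times the indicator of $Q_1\equiv1\bmod M$. As
$Q_1$ is the norm form of the unramified quadratic extension of $\Z_2$,
it takes each odd residue with probability $3/(4\varphi(M))$. So $G_2$
has mean $\frac32$. For odd $p$, the factor $G_p$ is $1$, $p/(p-1)$ or
$0$ according as $p$ divides none, one or both of $x,y$. Its mean is
$1+p^{-2}$.

Fix $z\ge2$ and put $G^*:=\prod_{p\le z}G_p$, a periodic function of
mean at most $\mathfrak S$. Then
\[
G(x,y)\le G^*(x,y)\sum_{b\mid x}\sum_{c\mid y}
\frac{\mu^2(b)\mu^2(c)}{\varphi(b)\varphi(c)},
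\]
where $b$ and $c$ have no prime factor $\le z$. For such $b,c$, the sum
\[
\frac1{\log^2A}\sum_{b\mid x,\ c\mid y}\frac{G^*(x,y)}{xy}\,
W\Big(\frac{\log xy}{\log A}\Big)
\]
is $O_{z,M}(1/bc)$ uniformly, and by periodicity it has a limit of at
most $\mathfrak SI/(bc)$. By dominated convergence, the upper limit of
\eqref{eq:GW} is at most $\mathfrak SI(1+O(1/z))$. Let $z\to\infty$.
\end{proof}

The same constant $\mathfrak S$ arises from the class number.

\begin{lemma}\label{lem:L}
If $\cA'\subset\cA$ and $|\cA'|\sim|\cA|$, then
$\sum_{a\in\cA'}L(1,\chi_D)^{-1}\ge(\mathfrak S-o(1))|\cA|$.
\end{lemma}

\begin{proof}
By~\cite[Proposition~2.2]{GS}, all but $O(X^{1/4})$ primitive
characters $\chi$ of conductor at most $X$ satisfy
\[
L(1,\chi)^{-1}=(1+o(1))\prod_{p\le Y}\Big(1-\frac{\chi(p)}p\Big),
\qquad Y:=(\log X)^{20}.
\]
Take $X=5A^2$. A real quadratic field has at most two units in
$(A,2A+1)$, so each primitive character arises from at most two values
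of $a$. The Euler factors at primes $p>Y$ dividing $D$ have product
$1+o(1)$. Hence the formula holds for $\chi_D$ for all but
$O(A^{1/2})$ values of $a$.

We have $\chi_D(2)=-1$. For odd $p$, the mean of $\chi_D(p)$ over $a$
modulo $p$ is $-1/p$, and distinct primes are independent by the
Chinese remainder theorem. So for fixed $z$ the mean square over $\cA$
of $\sum_{z<p\le Y}\chi_D(p)/p$ is $O(1/z)+o(1)$. Outside a proportion
$O(z^{-1/2})$ of $\cA$, the part of the product with $p>z$ is therefore
$1+O(z^{-1/4})$. The part with $p\le z$ is always $O(\log z)$, and its
mean tends to $\frac32\prod_{2<p\le z}(1+p^{-2})$. Let $A\to\infty$
and then $z\to\infty$.
\end{proof}

\begin{lemma}\label{lem:choice}
For large $A$ there is $a\in\cA$ such that
\begin{enumerate}
\item[(a)] $2h\,\varphi(M)S(a)\le1-\log2+O(\eta)$;
\item[(b)] at most $A^{2\eta}$ prime powers $p^f\le A^{2+\eta}$ with
$2\le f<M$ are represented.
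\end{enumerate}
\end{lemma}

\begin{proof}
We count the solutions $(a,x,y,p,f)$ that arise in (b). They satisfy
$xy\le2A^{1+\eta}$, $p\le A^{1+\eta/2}$ and
$p^f\equiv x^2-y^2\bmod xy$, and $a$ is determined by the other
variables. Since $x^2-y^2$ is a unit modulo $xy$ and $f$ is bounded,
the congruence confines $p$ to $A^{o(1)}$ classes. So the number of
solutions is at most
\[
A^{o(1)}\sum_{xy\le2A^{1+\eta}}\Big(1+\frac{A^{1+\eta/2}}{xy}\Big)
\le A^{1+\eta+o(1)}.
\]
Hence (b) holds on a set $\cA'$ with $|\cA'|\sim|\cA|$. Comparing
Proposition~\ref{prop:average} with Lemma~\ref{lem:L}, we find
$a\in\cA'$ with
\[
\frac{\varphi(M)\,a\,S(a)}{\log A}\le\frac{1-\log2+O(\eta)}{L(1,\chi_D)}.
\]
By \eqref{eq:cnf} this gives (a).
\end{proof}

\subsection{The inert primes}

Fix $a$ as in Lemma~\ref{lem:choice}. We now use that $D$ is a sum of
two squares.

\begin{lemma}\label{lem:inert}
There are a Galois extension $K_0/\Q$ containing $H$, with
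$[K_0:H]\le M^3$, and a positive multiple $J\le A^{O(1)}$ of $2D$, such
that $K_0$ is unramified outside $J$ and
\begin{enumerate}
\item[(a)] if $p\nmid J$ is inert in $F$, its residue degree in $K_0$
is at least $M$;
\item[(b)] $\displaystyle\sum_{p\le Z,\ p\nmid J}\frac{a_{K_0}(p)}p
\le(1+o(1))\,2h\,\varphi(M)S(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s,u,v$ independently and uniformly in
$\{1,\dots,\lceil Z^2\rceil\}$. Put
\[
\beta:=(a+2i)\,s\,(u+iv)^2,\qquad J:=2\beta\bar\beta,\qquad
L:=\Q\big(\zeta_M,\beta^{1/M},\bar\beta^{1/M}\big),
\]
and $K_0:=HL$. The field $L$ is Galois over $\Q$ and unramified at
primes not dividing $J$. Since $\beta\bar\beta$ is $D$ times a square,
$F\subset L$. Hence $[K_0:\Q]\le2h\,\varphi(M)M^2/2$.

(a) Here $\beta\bar\beta$ is not a square modulo $p$, so $\beta$ is not
a square modulo some prime of $\Z[i]$ above $p$. The residue field of
that prime has order $\equiv1\bmod4$. As $M$ is a power of $2$, the
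polynomial $X^M-\beta$ is irreducible over it.

(b) Suppose that $p\le Z$, $p\nmid J$ and $a_{K_0}(p)>0$. Then
$p\equiv1\bmod M$, and $p$ is counted in $S(a)$ by
Lemma~\ref{lem:rep}. Moreover $\beta$ is an $M$-th power in
$(\Z[i]/p)^\times\cong(\F_p^\times)^2$. The $M$-th powers have index
$M^2$ in this group. The homomorphism $(s,w)\mapsto sw^2$ from
$\F_p^\times\times(\Z[i]/p)^\times$ has image of index $2$. So for each
$p$ counted in $S(a)$, the event that $p\nmid J$ and $a_{K_0}(p)>0$ has
probability at most $(1+1/Z)^3\cdot2/M^2$. Since
$a_{K_0}(p)\le[K_0:\Q]$, (b) holds on average, and hence for some
$s,u,v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cB$ consist of the primes $p\le A^\eta$, the primes $p\le Z$
dividing $J$, and the primes that occur in Lemma~\ref{lem:choice}(b).
Then $|\cB|\ll A^{2\eta}$ for large $A$. Apply Lemma~\ref{lem:remove}
to obtain $K$. By \eqref{eq:cnf} and \eqref{eq:serre},
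\[
n_K\le A^{1+o(1)},\qquad\log d_K\le A^{1+2\eta+o(1)}.
\]
Thus $\log^2d_K\le Z$, and it suffices to bound $\Pi_K(Z)$.

Let $\fP$ be a prime of $K$ of norm $p^f\le Z$. Then $p\notin\cB$, so
$p\nmid J$, $p>A^\eta$ and $f<M$. By Lemma~\ref{lem:inert}(a), $p$
splits in $F$. By Lemma~\ref{lem:rep}, $p^f$ is represented. If
$f\ge2$, the definition of $\cB$ forces $p^f>A^{2+\eta}$. These primes
contribute
\[
\ll n_K\sum_{p^f>A^{2+\eta},\ f\ge2}p^{-f}\ll n_KA^{-1-\eta/2}=o(1)
\]
to $\log\Pi_K(Z)$. By Lemmas~\ref{lem:remove}(c), \ref{lem:inert}(b)
and~\ref{lem:choice}(a), the primes with $f=1$ contribute at most
$1-\log2+O(\eta)$. Hence $\Pi_K(Z)\le e/2+O(\eta)$, and $\eta$ is
arbitrary. Infinitely many fields arise as $A\to\infty$, because the
primes above $2$ have norm greater than $Z$.
\end{proof}

\section{Fields without small prime ideals}\label{sec:gap}

\subsection{The base field}

We need fields in which many primes split compared with the logarithm
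of the root discriminant. The construction is known; see~\cite{HMR}.
Its use to overcome the class number of a CM field comes from OpenAI's
work on unit distances~\cite{OAI}.

\begin{lemma}\label{lem:tower}
For every $C_0$ there are $\lambda_0\ge1$, a set of at least
$C_0\lambda_0$ primes $p\equiv1\bmod4$, and infinitely many Galois
extensions $E/\Q$ of odd degree $m$ with $\log d_E\le\lambda_0m$ in
which all these primes split completely.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_s$ be the first $s$ primes $\equiv1\bmod3$, with
$s>20$. The Galois group of the maximal pro-$3$ extension of $\Q$
unramified outside them has generator rank $s$ and relation rank at
most $s$~\cite[Chapter~11]{Ko}. Choose $\lfloor s^2/5\rfloor$ primes
$\equiv1\bmod4\ell_1\cdots\ell_s$. Their Frobenius elements lie in the
Frattini subgroup. The quotient by these elements has generator rank
$s$ and fewer than $s^2/4$ relations, so it is infinite by the
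Golod--Shafarevich theorem. Ramification is tame, so its finite
quotients give the required fields with
$\lambda_0=\sum\log\ell_i\ll s\log s$. Take $s$ large.
\end{proof}

Such a field $E$ is totally real, and $F:=E(i)$ is a CM field. The
class number of a field of degree $n$ and discriminant $d$ is at most
the number of ideals of norm $\le\sqrt d$, and so at most
$d\,\zeta(2)^n$. Hence there is a positive integer
$\lambda\ll\lambda_0$ with
\[
d_E,\ h_E,\ h_F\le2^{\lambda m}.
\]
Put $j:=C_1\lambda$, where $C_1\ge4$ is an absolute integer to be
chosen at the end. Put $T_1:=100j$ and $T_2:=4000j$. If $C_0$ is large
in terms of $C_1$, we can select disjoint sets of $T_1$ and $T_2$ of
the split primes. Let $B$ be the product of all $T_1+T_2$ of them, and
let $\Sigma_1,\Sigma_2$ be the sets of primes of $E$ above the two
sets. The numbers $\lambda,j,B$ are fixed, and $m\to\infty$.

\subsection{Quaternion extensions}

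\begin{proposition}\label{prop:quat}
There are a group $V$ of quadratic ray class characters of $E$ modulo
$B$, with class field $E_V$, and a Galois extension $L/\Q$ containing
$E_V$, such that
\begin{enumerate}
\item[(a)] $|V|\ge2^{6jm/5}$, $[L:E_V]\le2^{jm}$ and
$\ram(L)\ll_{j,B}m$;
\item[(b)] every prime $p$ that is unramified in $L$ with residue
degree at most $2$ splits completely in $E_V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R:=\F_2[\Gal(E/\Q)]$. It is semisimple because $m$ is odd. All
dimensions below are over $\F_2$.

\emph{A counting principle.} Any set of at least $2^N$ $j$-tuples of
elements of $R^T$ contains one that generates a submodule of dimension
at least
\begin{equation}\label{eq:count}
(N-j^2m)/T.
\end{equation}
Indeed, a tuple is a homomorphism $R^j\to R^T$. Its kernel is the image
of an endomorphism of $R^j$, so there are at most $2^{j^2m}$ possible
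kernels. By Frobenius reciprocity, a module of dimension $d$ has
$2^{dT}$ homomorphisms to $R^T$. So at most $2^{j^2m+dT}$ tuples
generate a submodule of dimension at most $d$.

\emph{The characters.} For $\Sigma\subset\Sigma_1\cup\Sigma_2$, let
$X(\Sigma)$ be the group of characters of $E$ of order at most two that
are unramified at all places outside $\Sigma$, including the real ones.
The ray class group modulo $\prod_{\fp\in\Sigma}\fp$ contains the
quotient of $\prod_{\fp\in\Sigma}(\cO_E/\fp)^\times$ by the units, and
the unit group has $m$ generators. Thus $\dim X(\Sigma)\ge|\Sigma|-m$.
Attach to each character its \emph{ramification vector} in
$\F_2^\Sigma$. This is a linear map with kernel of order at most
$h_E\le2^{\lambda m}$. For $\Sigma=\Sigma_1,\Sigma_2$ it is
$R$-linear, with target $R^{T_1}$, $R^{T_2}$.

For $\chi\in X(\Sigma_1)$ put
$\Sigma(\chi):=\{\fp\in\Sigma_2:\chi(\fp)=1\}$. Each $\fp\in\Sigma_2$
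lies in this set for at least half of the $\chi$. So at least a third
of the $\chi$ satisfy $|\Sigma(\chi)|\ge T_2m/4$. These characters have
at least $2^{(T_1-4\lambda)m}$ distinct ramification vectors. By
\eqref{eq:count}, we can choose $\chi_1,\dots,\chi_j$ among them whose
ramification vectors generate a module of dimension at least
\[
jm\big(1-(4\lambda+j)/T_1\big)\ge0.98\,jm.
\]

For each $\nu$, consider the characters in $X(\Sigma(\chi_\nu))$ that
equal $1$ at every prime of $\Sigma_1$. Their ramification vectors
form a space of dimension at least $(T_2/4-T_1-1-\lambda)m$. By
\eqref{eq:count} again, we can choose one such character $\chi'_\nu$
for each $\nu$ so that the ramification vectors generate a module of
dimension at least
\[
jm\big(\tfrac14-(T_1+1+\lambda+j)/T_2\big)\ge0.22\,jm.
\]
Let $V$ be the $R$-module generated by all $\chi_\nu$ and $\chi'_\nu$.
Since $\Sigma_1$ and $\Sigma_2$ are disjoint, $\dim V\ge6jm/5$.

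\emph{The lifts.} Regard $(\chi_\nu,\chi'_\nu)$ as a homomorphism from
$\Gal(\bar E/E)$ to $Q_8/\{\pm1\}$, where $Q_8$ is the quaternion
group. It lifts to $Q_8$ locally at every place. At real places it is
trivial. At finite places outside $\Sigma_1\cup\Sigma(\chi_\nu)$ it is
unramified. At a prime $\fp\in\Sigma_1\cup\Sigma(\chi_\nu)$ one of the
two characters is locally trivial, and the other is the square of a
character of order dividing four because $\sqrt{-1}\in E_\fp$. The
obstruction to a global lift lies in
$H^2(E,\{\pm1\})=\mathrm{Br}(E)[2]$, so it vanishes by the Hasse
principle. Let $\varrho_\nu$ be a lift.

At a prime not dividing $2B$, the image of inertia under $\varrho_\nu$
lies in $\{\pm1\}$. Let $\fa$ be the product of those primes at which
it is nontrivial. By Minkowski's theorem there is $\theta\in E$ with
$(\theta)=\fa\fa'$, where $\fa'$ is integral and
$\Nm\fa'\le d_E^{1/2}$. After twisting $\varrho_\nu$ by the character
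of $E(\sqrt\theta)$, its ramified primes all divide $2B\fa'$.

Let $L$ be the normal closure over $\Q$ of the field cut out by
$\varrho_1,\dots,\varrho_j$. It is cut out over $E$ by $jm$ conjugates
of these homomorphisms, each of which contributes at most a quadratic
extension of $E_V$. This proves (a). In (b), $p$ splits in $E$ because
$m$ is odd. Under each conjugate, a Frobenius element maps to an
element of $Q_8$ of order at most two, that is, to $\pm1$. So it is
trivial on $E_V$.
\end{proof}

\subsection{The gap}

Let $H$ be the class field of $F$ for the group of principal ideals
$(\alpha)$ with $\alpha$ prime to $B$ and
$\alpha\equiv\bar\alpha\bmod B$. It is Galois over $\Q$, and
\[
[H:F]\le h_F\,\big[(\cO_F/B)^\times:(\cO_E/B)^\times\big]\le h_FB^m.
\]
For such $\alpha$ the norm $\alpha\bar\alpha$ is a square in
$(\cO_E/B)^\times$, so $E_V\subset H$. Hence $K_0:=HL$ satisfies
\begin{equation}\label{eq:deg}
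[K_0:\Q]\le e^{O(\lambda m)}B^m2^{jm},\qquad\ram(K_0)\ll_{j,B}m.
\end{equation}
Put $y:=(B/3)^{2m}$. Let $\cB$ be the set of rational primes that lie
below a prime of $K_0$ of norm at most $y$.

\begin{lemma}\label{lem:few}
For large $m$ we have $|\cB|\le e^{O(\lambda m)}B^m2^{-6jm/5}$.
\end{lemma}

\begin{proof}
Let $p\in\cB$ be unramified in $K_0$, with residue degree $f$, and
suppose $p\nmid B$. This omits $O_{j,B}(m)$ primes. Some power of a
prime $\fP\mid p$ of $F$ is an ideal $(\alpha)$ of norm $p^f\le y$ with
$\alpha\equiv\bar\alpha\bmod B$. If $\alpha\ne\bar\alpha$, then since
$F$ is a CM field,
\[
B^{2m}\le\Nm(\alpha-\bar\alpha)\le4^m\Nm\alpha\le4^my,
\]
which is false. So $\fP=\bar\fP$, and $f$ is even. If $f\ge4$, then
$p\le y^{1/4}\le B^{m/2}$. If $f=2$, then $p\le B^m$, and $p$ splits
completely in $E_V$ by Proposition~\ref{prop:quat}(b).

It remains to count primes of the last kind. The function
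$\frac1{2\pi i}\int_{(2)}u^{-s}e^{ms^2}\frac{ds}s$ is the probability
that a centred Gaussian of variance $2m$ exceeds $\log u$. So it is
positive, and at least $\frac12$ for $u\le1$. Taking the characters
primitive, we have $\sum_{\chi\in V}\chi(\fa)\ge0$ for every ideal
$\fa$, since those unramified at $\fa$ form a subgroup. The count is
therefore at most
\[
\frac2{|V|}\sum_{\chi\in V}\frac1{2\pi i}
\int_{(2)}L(s,\chi)B^{ms}e^{ms^2}\,\frac{ds}s.
\]
Rademacher's convexity bounds~\cite[Theorems~4 and~5]{Ra} give
$\kappa_E\le e^{O(\lambda m)}$ and
\[
|L(\tfrac12+it,\chi)|\le e^{O(m)}\big(d_EB^m(2+|t|)^m\big)^{1/3}.
\]
Moving the contour to $\re s=\frac12$, we bound the count by
\[
e^{O(\lambda m)}\big(B^m/|V|+B^{5m/6}\big).
\]
Both $|V|$ and $B^{m/6}\ge5^{4100jm/6}$ are at least $2^{6jm/5}$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The integer $\prod_{p\in\cB}\big(p\prod_{f\ge1,\,p^f\le y}(p^f-1)\big)$
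has logarithm $O(|\cB|\log^2y)$. By Chebyshev's bound, some prime
$q\ll(1+|\cB|)\log^2y$ does not divide it. Put $K:=K_0(\zeta_q)$. If
$K$ had a prime ideal of norm $p^f\le y$, then $p\in\cB$. This would
give $p\ne q$ and hence $q\mid p^f-1$, contrary to the choice of $q$.

By \eqref{eq:serre}, \eqref{eq:deg} and Lemma~\ref{lem:few}, for large
$m$ we have
\[
\log d_K\le e^{O(\lambda m)}\cdot B^m2^{jm}\cdot B^m2^{-6jm/5}
=e^{O(\lambda m)}\,2^{-jm/5}\,y.
\]
The implied constant is absolute, and $j=C_1\lambda$. So we can fix
$C_1$ such that $\log d_K\le2^{-jm/10}y\le y^{1-\delta}$, where
$\delta:=j\log2/(20\log B)$. Then $y\ge(\log d_K)^{1+\delta}$. Since
$y\to\infty$ with $m$, infinitely many fields arise.
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}\label{rem:imag}
Let $H$ be the Hilbert class field of an imaginary quadratic field of
class number $h$. Each inert prime $p$ gives $h$ prime ideals of norm
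$p^2$, and these make $\Pi_H$ very large. No analogue of
Lemma~\ref{lem:inert}(a) can hold, because in every Galois extension
some primes have complex conjugation as their Frobenius. This is why
\S\ref{sec:real} uses real fields. In \S\ref{sec:gap} we only thin out
such primes. An independent quaternion extension doubles the degree and
divides their density by four.
\end{remark}

\begin{remark}
The degree is essential in both constructions. In the proof of
Theorem~\ref{thm:main} the ring class field has degree $A^{1+o(1)}$,
nearly as large as $\log d_K$. Our results do not conflict with the
conjectures for fields of fixed degree.
\end{remark}

\begin{remark}
Two constants remain undetermined. Under ERH, $\fc$ lies in
$[\frac12,\frac e4]$, and the supremum of the admissible exponents in
Theorem~\ref{thm:gap} lies in $(1,2]$; for the upper limit
see~\cite{BS}. We have made no attempt to optimize $\delta$, and the
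value given by the proof is very small.
\end{remark}

\end{document}
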